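\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\geo}{\partial_{\infty}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

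\title{Invariant convex sets in symmetric spaces via holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleiner and Leeb on convex
subsets of symmetric spaces with Zariski dense stabilizer. It uses
neither buildings nor Benoist's theorem on the limit cone.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with convex subsets of a symmetric space which
are invariant under a large group of isometries. In rank $1$ there are
many of these, for instance the convex hulls of limit sets of Schottky
groups. Answering a question of Corlette, Kleiner and Leeb showed that
for Zariski dense groups the rank $1$ factors are the only source of
examples. Our purpose is to give a simpler proof of their result.

Let $Y$ be a symmetric space of noncompact type, and let
$G=\isom_o(Y)$. Write $Y=Y_1\times Y_{\geq2}$, where $Y_1$ collects the
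de Rham factors of rank $1$ and $Y_{\geq2}$ collects the others. Put
$X=\E^n\times Y$. The projection of
$\isom(X)=\isom(\E^n)\times\isom(Y)$ to $\isom(Y)$ is written
$g\mapsto g_Y$. Convex sets are understood to be nonempty.

\begin{theorem}[{\cite[Theorem 1.1]{KL06}}]
\label{main}
Let $\Ga\subset\isom(X)$ be a subgroup such that $\Ga_Y\cap G$ is Zariski
dense in $G$, and such that no proper affine subspace of $\E^n$ is
$\Ga$-invariant. Then every $\Ga$-invariant closed convex set
$C\subset X$ has the form
$$C=\E^n\times C_1\times Y_{\geq2}$$
with $C_1\subset Y_1$ closed and convex. Moreover, the de Rham factors
$X_i$ of $Y_1$ contain $\Ga$-invariant subsets $\hat C_i$ with the
following properties:
\begin{itemize}
\item the limit set $\geo\hat C_i$ is infinite, and $\hat C_i$ is its
closed convex hull;
\item the product $\hat C=\prod_i\hat C_i$ is contained in $C_1$;
\item $\geo\hat C=\geo C_1$.
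\end{itemize}
\end{theorem}

If $\Ga_Y\not\subset G$, then $\Ga$ may permute the factors $X_i$, and
invariance means that it permutes the sets $\hat C_i$ in the same way.

\begin{corollary}
If every de Rham factor of $Y$ has rank at least $2$, then $Y$ is the
only closed convex set preserved by a Zariski dense subgroup of $G$.
\end{corollary}

For completeness we also derive the application to convex cocompact
groups.

\begin{theorem}[{\cite[Theorem 1.3]{KL06}}]
\label{cocompact}
Let $\Ga\subset\isom(X)$ be a discrete group which acts cocompactly on a
closed convex set $C\subset X$ and leaves no proper symmetric subspace
of $X$ invariant. Then the hypotheses of Theorem \ref{main} hold, and
hence so do its conclusions.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main} when $X=Y$ is
irreducible of higher rank. The distance function $d_C$ is constant on
every geodesic with both ends in $\geo C$, and it takes the same value on
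two such geodesics if they are strongly asymptotic. Going around an ideal
quadrilateral with vertices in $\geo C$ therefore produces an isometry of
a parallel set which preserves $d_C$. This isometry depends analytically
on the quadrilateral, and a rescaling argument using Zariski density
shows that, for quadrilaterals close to a degenerate one, the condition
on the vertices can be dropped. Differentiating, we find that $C$
contains the whole parallel set. We use this fact twice: for a regular
geodesic it gives a maximal flat in $C$, and for the singular geodesics
in that flat it gives $C=Y$.

The proof in \cite{KL06} obtains the maximal flat from Benoist's theorem
\cite{Ben97} that the limit cone has nonempty interior. It then
classifies the closed top dimensional subbuildings of the Tits boundary,
using \cite{KL97}, the Moufang property and the structure of subgroups
of $G$. The Euclidean factor is handled by a study of convex, concave and
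affine functions. Here Proposition \ref{parallel} replaces both of the
first two steps, and reduces the third to two short lemmas. Apart from
textbook facts, the only input to Theorem \ref{main} is the existence of
one loxodromic element in a Zariski dense group, which is also the
starting point of \cite{Ben97}. We do not recover the classification of
subbuildings. Another route to the convex cocompact case, through the
Weyl chamber flow, is due to Quint \cite[\S5]{Qui05}; see also
\cite[\S2]{Gui17}.

The tools we use have a history. The isometries of parallel sets
described above are the holonomy maps of Leeb \cite[\S3]{Lee00}, which
Balser \cite{Bal06} applied to convex subsets of Euclidean buildings. In
dynamics they generate Brin's transitivity group, compare \cite{FS90}.
The closest argument we know of is that of Winter \cite{Win15}, who
proves density of the transitivity group in rank $1$ by showing that
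otherwise the limit set would lie in a submanifold, and ruling this out
by rescaling. Lemma \ref{analytic} is an analytic variant of that idea;
for related higher rank statements see \cite{GR07,ELO23}. The Lie bracket
appears as the derivative of holonomy in \cite{SW21}. What we add is the
application of this method to the function $d_C$, on regular and singular
parallel sets alike.

\tableofcontents

\section{Preliminaries}

\subsection{Convex sets}
See \cite{BH99} for background. Let $C$ be a closed convex subset of a
Hadamard manifold $M$. The function $d_C=d(\cdot,C)$ is convex and
$1$-Lipschitz. The limit set $\geo C$ is closed in $\geo M$, and consists
of the endpoints of the rays on which $d_C$ is bounded. A bounded convex
function on a ray is nonincreasing, so we have:

\begin{itemize}
\item[(C1)] A ray from a point of $C$ to a point of $\geo C$ lies in $C$.
On a geodesic with both ends in $\geo C$, the function $d_C$ is constant.
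\item[(C2)] In a flat, identified with $\R^k$, the vectors $v$ for which
$d_C(tv)$ is bounded for $t\geq0$ form a closed convex cone.
\item[(C3)] If $M=M'\times M''$, then every nonempty slice
$\{x'\mid(x',x'')\in C\}$ has limit set $\geo C\cap\geo M'$. In
particular, if $\geo M'\subset\geo C$ then $C$ has the form
$M'\times C''$.
\end{itemize}

\subsection{Zariski dense groups}
\label{zdense}
The group $G$ is the identity component of $\aut(\fg)$, where $\fg$ is
its Lie algebra, and we give it the induced Zariski topology. Since $G$
is connected, any two nonempty Zariski open subsets meet, and Zariski
density passes to subgroups of finite index. Since $G$ is perfect,
Zariski density also passes to commutator subgroups.

An element $\ga\in G$ is {\em loxodromic} if, for some point $o\in Y$ and
some maximal abelian space $\fa\subset\fg$ of infinitesimal transvections
at $o$,
$$\ga=m\,e^{H_0},$$
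where $H_0\in\fa$ is regular, and $m$ fixes $o$ and centralizes $\fa$.

\begin{theorem}[\cite{BL93,Pra94}]
\label{lox}
Every Zariski dense subgroup of $G$ contains a loxodromic element.
\end{theorem}

Whenever a loxodromic element has been chosen we use this notation. We
also write $F=e^{\fa}o$ for the associated maximal flat, and $\fa^+$ for
the closed Weyl chamber containing $H_0$.

\subsection{Parallel sets}
\label{prelimparallel}
Let $0\neq H\in\fa^+$, and let $\xi^\pm$ be the ends of the geodesic
$t\mapsto e^{tH}o$. Decompose
$$\fg=\fn^-\oplus\fl\oplus\fn^+$$
according to the sign of the eigenvalues of $\ad H$. Let
$N^\pm=\exp\fn^\pm$, let $L\subset G$ be the centralizer of $H$, and let
$P=Lo$. We add a subscript $H$ when necessary. The following facts are
standard, see \cite[Chapter 2]{Ebe96} and \cite[14.21]{Bor91}.

\begin{itemize}
\item[(P1)] $L$ normalizes $N^\pm$, and $LN^\pm$ fixes $\xi^\pm$. For
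$u\in N^\pm$ and $x\in Y$ we have $d(ue^{tH}x,e^{tH}x)\to0$ as
$t\to\pm\infty$.
\item[(P2)] $P$ is the parallel set of our geodesic: the curves
$t\mapsto e^{tH}x$ with $x\in P$ are the geodesics from $\xi^-$ to
$\xi^+$. The identity component of $L$ is transitive on $P$, and
$Y=N^+P$.
\item[(P3)] Multiplication maps $N^-\times L\times N^+$ bijectively onto
a Zariski open set $\Omega\subset G$. The inverse map is rational and
regular on $\Omega$, in particular analytic. The maps
$\log:N^\pm\to\fn^\pm$ are polynomial.
\item[(P4)] For the Killing form $B$, the space $\fl$ is orthogonal to
$\fn^\pm$, and the pairing of $\fn^+$ with $\fn^-$ is nondegenerate.
\end{itemize}

Note that $\ga\in L$ and $F\subset P$. A root which is positive on $H$ is
nonnegative on $\fa^+$ and positive on $H_0$. Hence $\ad H_0$ has
positive eigenvalues on $\fn^+$ and negative eigenvalues on $\fn^-$, and
$N^-$ fixes every point of the chamber
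$$\si=\{\xi^-_{H'}\mid 0\neq H'\in\fa^+\}\subset\geo F.$$

\subsection{Analytic functions and contractions}

\begin{lemma}
\label{analytic}
Let $A$ and $R$ be commuting linear maps of $\R^d$, where $A$ is
diagonalizable with eigenvalues in $(0,1)$ and $R$ lies in a compact
group. Let $\Si\subset\R^d$ be Zariski dense, with $AR\,\Si\subset\Si$.
If a real analytic function $\phi$, defined near $0$, vanishes at the
points of $\Si$ in its domain, then it vanishes identically near $0$.
\end{lemma}

\proof
Expand $\phi=\sum c_Ix^I$ in coordinates in which $A$ is diagonal, with
entries $a_1,\ldots,a_d$, and suppose that some $c_I$ is nonzero. As
$a^I\to0$ for $|I|\to\infty$, there is a largest number $\lambda$ among
the $a^I$ with $c_I\neq0$, and $p=\sum_{a^I=\lambda}c_Ix^I$ is a nonzero
polynomial. By dominated convergence,
$$\lambda^{-k}\phi(A^kx)=\sum_I c_I\,(a^I/\lambda)^k\,x^I
\longrightarrow p(x)\qquad(k\to\infty)$$
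uniformly on bounded sets. Let $k\to\infty$ along a sequence for which
$R^k\to1$. For $x\in\Si$ we obtain
$p(x)=\lim\lambda^{-k}\phi(A^kR^kx)=0$. This contradicts the Zariski
density of $\Si$.
\qed

\section{Parallel sets inside convex sets}

This section contains the main step. With a view to the Euclidean factor,
we only require the limit set of the convex set to be invariant.

\begin{theorem}
\label{filling}
Let $\Ga\subset G$ be a Zariski dense subgroup, and let
$\ga=me^{H_0}\in\Ga$ be loxodromic. Let $C\subset Y$ be a closed convex
set such that $\geo C$ is $\Ga$-invariant and contains $\xi_{H_0}^\pm$.
Then $F\subset C$, and $C$ has the form $C_1\times Y_{\geq2}$.
\end{theorem}

We keep these hypotheses throughout the section. Call $H\in\fa^+$
{\em full} if it has a nonzero component in every simple ideal of $\fg$.

\begin{prop}
\label{parallel}
Let $H$ be full, with $\xi_H^\pm\in\geo C$. Then $uP_H\subset C$ for
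every $u\in N_H^+$ such that $u\xi_H^-\in\geo C$. In particular,
$P_H\subset C$.
\end{prop}

\proof
We drop the subscript $H$, and define
\begin{align*}
\cE&=\{g\in G\mid g\xi^+\in\geo C\text{ and }g\xi^-\in\geo C\},\\
S&=\{h\in L\mid d_C(hx)=d_C(x)\text{ for all }x\in P\}.
\end{align*}
Then $1\in\cE$ and $\Ga\cE L=\cE$, and $S$ is a closed subgroup of $L$.
Our aim is to show that its Lie algebra $\fs$ is all of $\fl$.

If $g\in\cE$ and $x\in P$, then $d_C(ge^{tH}x)$ is independent of $t$, by
(C1). Letting $t\to\pm\infty$ and using (P1), we get
\begin{equation}
\label{slide}
d_C(gx)=d_C(g'x)\quad
\text{if } x\in P,\ \ g,g'\in\cE,\ \ g^{-1}g'\in N^+\cup N^-.
\end{equation}
Let $\ell:\Omega=N^-LN^+\to L$ denote the middle component.

\medskip
{\em Step 1. If $u\in\cE\cap N^+$, $v\in\cE\cap N^-$ and
$u^{-1}v\in\Omega$, then $\ell(u^{-1}v)\in S$.}
Write $u^{-1}v=v'hu'$ with $v'\in N^-$, $h\in L$, $u'\in N^+$. Put
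$g=uv'$, so that $gh=v(u')^{-1}$. Then $g\xi^-=u\xi^-$ and
$g\xi^+=gh\xi^+=v\xi^+$, so $g$ and $gh$ belong to $\cE$. Applying
(\ref{slide}) to the pairs $(1,v)$, $(v,gh)$, $(g,u)$ and $(u,1)$ in
turn, we find for $x\in P$ that
$$d_C(x)=d_C(vx)=d_C(ghx)=d_C(uhx)=d_C(hx).$$

\medskip
{\em Step 2. We have $\ell(e^{-U}e^V)\in S$ for all sufficiently small
$U\in\fn^+$ and $V\in\fn^-$.}
Let $\Si^\pm=\log(\cE\cap N^\pm)$. If $g=vhu\in\Ga\cap N^-LN^+$, then
$v\xi^+=g\xi^+$ and $v\xi^-=\xi^-$, so $v\in\cE$. Thus the surjective
regular map $\Omega\to\fn^-$, $vhu\mapsto\log v$, sends the Zariski dense
set $\Ga\cap\Omega$ into $\Si^-$. Therefore $\Si^-$ is Zariski dense in
$\fn^-$. Using $\Omega^{-1}=N^+LN^-$ instead, we see that $\Si^+$ is
Zariski dense in $\fn^+$.

Since $\ga\in\Ga\cap L$, the Zariski dense set $\Si=\Si^+\times\Si^-$ is
invariant under $\Ad\ga^{-1}\times\Ad\ga$. This map has the form $AR$
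required in Lemma \ref{analytic}, with
$A=e^{-\ad H_0}\times e^{\ad H_0}$ and $R=\Ad m^{-1}\times\Ad m$.
As $S$ is closed, $L/S$ is an analytic manifold, and the map
$$(U,V)\longmapsto\ell(e^{-U}e^V)\,S\in L/S$$
is analytic near $0\in\fn^+\times\fn^-$. By Step 1 it sends the points of
$\Si$ to the base point. Now apply Lemma \ref{analytic} to its components
in an analytic chart centered at the base point.

\medskip
{\em Step 3. We have $\fs=\fl$.}
The differential of $\ell$ at $1$ is the projection $\pr:\fg\to\fl$ along
$\fn^-\oplus\fn^+$. Since $\ell$ is right $N^+$-invariant, Step 2 gives
$\ell(e^{-sU}e^{tV}e^{sU})\in S$ for $U\in\fn^+$, $V\in\fn^-$ and small
$s,t$. Differentiating at $t=0$ gives $\pr(e^{-s\ad U}V)\in\fs$, and
differentiating this at $s=0$ gives
$$\pr[U,V]\in\fs.$$
Suppose that $Z\in\fl$ is $B$-orthogonal to $\fs$. Then by (P4),
$$B([Z,U],V)=-B([Z,V],U)=B(Z,\pr[U,V])=0$$
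for all $U$ and $V$, and so $Z$ commutes with $\fn^+$ and $\fn^-$. The
elements of $\fl$ with this last property form a subspace which is
normalized by $\fl$ and centralized by $\fn^\pm$, that is, an ideal of
$\fg$. This ideal commutes with the full vector $H$, so it is zero. Hence
$Z=0$, and therefore $\fs=\fl$.

\medskip
By Step 3 and (P2), $d_C$ is constant on $P$. Write some point of $C$ as
$u'x$ with $u'\in N^+$ and $x\in P$. The ray $u'e^{tH}x$, $t\geq0$, lies
in $C$ by (C1), so $d_C(e^{tH}x)\to0$ by (P1). Thus the constant is zero,
and $P\subset C$. Finally, $uP\subset C$ for $u\in\cE\cap N^+$ by
(\ref{slide}).
\qed

\medskip
{\em Proof of Theorem \ref{filling}.}
The regular vector $H_0$ is full, so the proposition gives $F\subset C$.
Consequently $\xi_H^\pm\in\geo C$ for every full $H$, and the proposition
applies to all of them.

The set $\cG=\{g\in G\mid g\si\subset\geo C\}$ contains $1$ and is left
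$\Ga$-invariant. We claim that $\cG L_H\subset\cG$ if $H$ is full. Let
$g\in\cG$ and $h\in L_H$. The coset $\Ga g$ meets the Zariski open set
$N_H^+L_HN_H^-$, so we may assume that $g\in uL_HN_H^-$ with
$u\in N_H^+$. Then $u\xi_H^-=g\xi_H^-\in\geo C$, and hence
$uP_H\subset C$. Since $gh\in uL_HN_H^-$ and $N_H^-$ fixes $\si$, we get
$$gh\si\subset uL_H\si\subset\geo(uP_H)\subset\geo C,$$
as claimed. So $\cG$ contains the group generated by the $L_H$ with $H$
full.

Let $X_i$ be a de Rham factor of rank at least $2$, and let
$G_i=\isom_o(X_i)$, with Lie algebra $\fg_i$. Given a simple root
$\alpha$ of $\fg_i$, choose $H\in\fa^+$ on which $\alpha$ vanishes and
all other simple roots of $\fg$ are positive. This $H$ is full, because
$\fg_i$ has a second simple root, and $\fl_H$ contains the root spaces
$\fg_{\pm\alpha}$ and $\fg_0$. As $\alpha$ varies, these spaces generate
a subalgebra containing $\fg_i$. Therefore $G_i\subset\cG$, and
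$\geo X_i\subset G_i\si\subset\geo C$. By (C3), $C$ splits off the factor
$X_i$.
\qed

\section{Convex sets in products of rank $1$ spaces}

Let $X_i$ be a rank $1$ factor, and let $\La\subset\geo X_i$ have at
least two points. Since $X_i$ has pinched negative curvature, a closed
convex set contains every geodesic joining two of its limit points. Hence
there is a smallest closed convex set whose limit set contains $\La$, the
{\em closed convex hull} of $\La$.

\begin{lemma}
\label{rankone}
Let $C_1\subset Y_1=X_1\times\ldots\times X_k$ be closed and convex, and
suppose that each $\La_i=\geo C_1\cap\geo X_i$ has at least two points.
Let $\hat C_i$ be the closed convex hull of $\La_i$, and let
$\hat C=\prod_i\hat C_i$. Then $\geo\hat C_i=\La_i$, $\hat C\subset C_1$
and $\geo\hat C=\geo C_1$.
\end{lemma}

\proof
By (C3), every nonempty slice of $C_1$ in the direction of $X_i$ has
limit set $\La_i$, and so contains $\hat C_i$. This shows that
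$\geo\hat C_i=\La_i$. It also allows us to replace the coordinates of a
point of $C_1$, one at a time, by arbitrary points of the sets $\hat C_i$
without leaving $C_1$. Hence $\hat C\subset C_1$.

Represent $\eta\in\geo C_1$ by a ray
$t\mapsto(c_1(a_1t),\ldots,c_k(a_kt))$, where $a_i\geq0$ and $c_i$ is a
unit speed geodesic in $X_i$. Since $\La_i$ contains a point other than
$c_i(+\infty)$, we may arrange that $c_i(-\infty)\in\La_i$. In the flat
$\prod_ic_i(\R)\cong\R^k$, the cone of (C2) contains $\sum_ja_je_j$ and
all the vectors $-e_j$, so it contains $a_ie_i$. Thus
$c_i(+\infty)\in\La_i$ whenever $a_i>0$, which means that
$\eta\in\geo\hat C$.
\qed

\section{Splitting off the Euclidean factor}

\begin{theorem}
\label{euclid}
Under the hypotheses of Theorem \ref{main}, $C$ has the form
$\E^n\times C'$.
\end{theorem}

We identify $\E^n$ with $\R^n$, and write the action of an isometry $g$
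on it as $z\mapsto R_gz+b_g$. The first lemma is the case where $Y$ is a
point.

\begin{lemma}
\label{flatcase}
Let $\Ga$ act isometrically on $\E^n$ with no proper invariant affine
subspace. Then the only invariant closed convex set $D$ is $\E^n$.
\end{lemma}

\proof
The directions of the lines in $D$ form a linear subspace which is
preserved by all the $R_g$, and translation by this subspace preserves
$D$. Dividing by it, we may assume that $D$ contains no line, and we must
show that $n=0$.

Suppose that $n>0$, and place the origin in $D$. There is no fixed point,
so the orbit of $0$ is unbounded. Choose $g_j\in\Ga$ such that $R_{g_j}$
converges and $|g_{j+1}(0)-g_j(0)|\to\infty$. Then $h_j=g_j^{-1}g_{j+1}$
satisfies $R_{h_j}\to1$ and $|b_{h_j}|\to\infty$. The segments from $0$
to $h_j(0)=b_{h_j}$ and to $h_j^{-1}(0)=-R_{h_j}^{-1}b_{h_j}$ lie in $D$
and subconverge to two opposite rays, a contradiction.
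\qed

\medskip
Now assume that $Y$ is not a point, and let
$\Ga_o=\{g\in\Ga\mid g_Y\in G\}$. By section \ref{zdense} there is an
element $\ga$ of the commutator subgroup $[\Ga_o,\Ga_o]$ such that
$\ga_Y=me^{H_0}$ is loxodromic. We use the notation of section
\ref{prelimparallel} with $H=H_0$.

\begin{lemma}
\label{horizontal}
The points $\xi^\pm\in\geo Y\subset\geo X$ belong to $\geo C$.
\end{lemma}

\proof
Let $W$ be the set of $z\in\R^n$ such that the ray
$t\mapsto(tz,e^{tH_0}o)$ ends in $\geo C$. It is closed and convex by
(C2). We show that $0\in W$, which says that $\xi^+\in\geo C$; the same
argument for $\ga^{-1}$ handles $\xi^-$.

Let $w$ be the orthogonal projection of $b_\ga$ to the fixed space of
$R_\ga$. Then $\ga^k(0,o)$ stays at bounded distance from
$(kw,e^{kH_0}o)$, so $w\in W$.

We claim that $R_gW\subset W$ for all $g\in\Ga_o$. Suppose first that
$g_Y\in\Omega$, so that $g_Y\xi^+=v\xi^+$ for some $v\in N^-$. The image
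under $\ga^kg$ of the ray belonging to $z\in W$ is asymptotic to
$$t\longmapsto
\bigl(tR_\ga^kR_gz,\ \ga_Y^kv\ga_Y^{-k}\,e^{tH_0}o\bigr),$$
so this ray also ends in $\geo C$. Let $k\to\infty$ along a sequence for
which $R_\ga^k\to1$. Since $\ga_Y^kv\ga_Y^{-k}\to1$ and $\geo C$ is
closed, we get $R_gz\in W$. For general $g$, choose $g'\in\Ga_o$ with
$g'_Y\in\Omega\cap g_Y\Omega^{-1}$. Then $g$ is the product of $g'$ and
$(g')^{-1}g$, both of which project into $\Omega$. This proves the claim.

Let $\bar w\in W$ be the shortest vector in the closed convex hull of
$\{R_gw\mid g\in\Ga_o\}$. It is fixed by all these $R_g$, so
$g\mapsto\langle b_g,\bar w\rangle$ is a homomorphism $\Ga_o\to\R$. Since
$\ga\in[\Ga_o,\Ga_o]$, we get
$\langle w,\bar w\rangle=\langle b_\ga,\bar w\rangle=0$. Thus $\bar w$ is
orthogonal to all the vectors $R_gw$, and hence to itself. So
$0=\bar w\in W$.
\qed

\medskip
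{\em Proof of Theorem \ref{euclid}.}
Let $D$ be the projection of $C$ to $\E^n$; it is convex and
$\Ga$-invariant. For $z\in D$, the slice $\{y\in Y\mid(z,y)\in C\}$ has
limit set $\geo C\cap\geo Y$, by (C3). This set is $\Ga_Y$-invariant, and
contains $\xi^\pm$ by Lemma \ref{horizontal}. By Theorem \ref{filling},
the slice contains $o$. Hence $D=\{z\mid(z,o)\in C\}$. In particular $D$
is closed, and Lemma \ref{flatcase} gives $D=\E^n$. So
$\E^n\times\{o\}\subset C$, and (C3) completes the proof.
\qed

\section{Convex cocompact groups}

This section is needed only for Theorem \ref{cocompact}. The argument
rearranges two ideas from \cite{KL06}, the use of the center of $\Ga$ and
of the minimum set of a Busemann function.

\begin{lemma}
\label{nofixed}
Under the hypotheses of Theorem \ref{cocompact}, $\Ga$ fixes no point of
$\geo Y$.
\end{lemma}

\proof
Suppose that $\Ga$ fixes $\xi\in\geo Y$. Let $r$ be a unit speed ray in
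$X$ ending at $\xi$, and let $x_k$ be the point of $C$ nearest to $r(k)$.
Choose $g_k\in\Ga$ such that $g_k^{-1}x_k$ is bounded. The group $\Ga$ is
finitely generated, and for each generator $s$ the distances
$d(sx_k,x_k)\leq d(sr(k),r(k))$ are bounded. By discreteness we may pass
to a subsequence along which each $g_k^{-1}sg_k$ is constant. After
multiplying on the right by a fixed element, we may then assume that the
$g_k$ are central in $\Ga$.

The displacement function of a central element is $\Ga$-invariant and is
not increased by projection to $C$, so it attains its minimum. The
minimum set is a $\Ga$-invariant symmetric subspace, hence all of $X$.
Thus the $g_k$ have constant displacement, and so they are translations
of the factor $\E^n$ \cite[II.6.15]{BH99}. The convex set $C$ splits off
the span $V$ of their translation vectors. The $V$-coordinate of $x_k$
therefore equals that of $r(k)$, which is constant, while the
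complementary coordinate equals that of $g_k^{-1}x_k$. So $x_k$
subconverges to a point $x\in C$.

Since $d(x_k,r(k))\leq d(y,r(k))$ for all $y\in C$, the point $x$
minimizes the Busemann function $b$ of $r$ on $C$. The set $C_0$ of all
minimizers is convex, and it is $\Ga$-invariant because $\Ga$ changes $b$
only by constants. A segment in $C_0$ makes right angles with the rays
from its endpoints to $\xi$, so together they bound a flat half-strip
\cite[II.9.3]{BH99}, which extends to a flat of $X$. The geodesics
through points of $C_0$ asymptotic to $\xi$ are therefore parallel. Their
common parallel set is a $\Ga$-invariant symmetric subspace, and it is
proper since $\xi\in\geo Y$. This is a contradiction.
\qed

\section{The proof of Theorems \ref{main} and \ref{cocompact}}

{\em Proof of Theorem \ref{main}.}
By Theorem \ref{euclid} we have $C=\E^n\times C'$, where $C'\subset Y$ is
$\Ga_Y$-invariant; we may assume that $Y$ is not a point. Choose a
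loxodromic element $\ga=me^{H_0}$ of $\Ga_Y\cap G$. The function $d_{C'}$
is constant on the points $\ga^ko=e^{kH_0}o$, $k\in\mathbb Z$, so
$\xi^\pm_{H_0}\in\geo C'$. Theorem \ref{filling} gives
$F\subset C'=C_1\times Y_{\geq2}$.

For a factor $X_i$ of $Y_1$, the set $\La_i=\geo C_1\cap\geo X_i$ is
nonempty because $F\subset C'$. It is infinite, since otherwise a finite
index subgroup of $\Ga_Y\cap G$ would fix a point at infinity, and so lie
in a proper parabolic subgroup, contrary to Zariski density. Lemma
\ref{rankone} now provides the sets $\hat C_i$. They are determined by
$C$, and hence $\Ga$-invariant.
\qed

\medskip
{\em Proof of Theorem \ref{cocompact}.}
By hypothesis, $\Ga$ preserves no proper affine subspace of $\E^n$ and no
proper symmetric subspace of $Y$. By Lemma \ref{nofixed} it fixes no
point of $\geo Y$. As in \cite{KL06}, we conclude with the standard
consequence of \cite{Mos55,BT71} that a subgroup of $\isom(Y)$ with these
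last two properties meets $G$ in a Zariski dense subgroup.
\qed

\end{document}
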